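\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\HC}{\mathsf{HC}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Swapping adjacent weights: a short proof of the Beros--Larson theorems on common hypercyclic vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beros and Larson proved that the set of common hypercyclic vectors of a family of weighted shifts on $\ell^2$ can be arbitrarily complicated, that it can be non-Borel for a $G_\delta$ family, and that under Martin's Axiom it can lack the Baire property. We give short proofs of all three theorems and remove Martin's Axiom from the third. The key observation is that exchanging two adjacent weights of a shift amounts to rescaling one coordinate. This reduces the theorems to coordinatewise comparisons with a single dense orbit of a single operator.
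\end{abstract}

\section{Introduction}

Let $\omega=\{0,1,2,\dots\}$. The scalars may be real or complex. Each $w\in\{1,2\}^\omega$ defines a weighted shift on $\ell^2$ by
\[
(B_wx)(i)=w(i)\,x(i+1).
\]
A vector is \emph{hypercyclic} for an operator if its orbit is dense. Let $\HC(w)$ be the set of hypercyclic vectors for $B_w$. Put $\HC^*(W)=\bigcap_{w\in W}\HC(w)$, with $\HC^*(\emptyset)=\ell^2$. The space $\{1,2\}^\omega$ has the product topology.

\subsection*{Known results}

As in \cite{BL}, a \emph{pointclass} is a class of subsets of Polish spaces that is closed under continuous preimages, finite unions and finite intersections. It is \emph{non-self-dual} if it is not closed under complements. Answering a question of Sanders, Beros and Larson proved the following \cite[Theorems 1.3--1.5]{BL}. (Numbering and descriptions of proofs refer to the arXiv version.)

\begin{itemize}
\item[(I)] For every non-self-dual pointclass $\Gamma$ containing the closed sets, there is $W\subseteq\{1,2\}^\omega$ with $\HC^*(W)\notin\Gamma$.
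\item[(II)] There is a Borel, in fact $G_\delta$, set $W\subseteq\{1,2\}^\omega$ such that $\HC^*(W)$ is co-analytic and not analytic.
\item[(III)] Under Martin's Axiom, there is $W\subseteq\{1,2\}^\omega$ such that $\HC^*(W)$ lacks the Baire property.
\end{itemize}

They give two proofs of (I). The first restricts a Borel map to a dense $G_\delta$ set on which it is continuous, and then builds two coupled Cantor schemes. The second, which also gives (II), constructs vectors and weights together, using growth conditions on block lengths and three separate series estimates. Their proof of (III) uses an auxiliary notion of ``nicely hypercyclic'' vector, a forcing poset and a recursion of length continuum. They write that they expect the extra axiom to be unnecessary \cite[Section 5]{BL}. I know of no other proofs of these results.

\subsection*{What is new}

Let $K\subseteq\{1,2\}^\omega$ be the compact set of all infinite concatenations of the pairs $(2,1)$ and $(1,2)$. We prove the following in ZFC.

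\begin{theorem}\label{t1}
For every separable metrizable space $X$ there is a continuous map $\varphi\colon X\to\ell^2$ such that every subset of $X$ equals $\varphi^{-1}(\HC^*(W))$ for some $W\subseteq K$.
\end{theorem}

\begin{theorem}\label{t2}
There is a $G_\delta$ set $W\subseteq K$ such that $\HC^*(W)$ is co-analytic and not analytic.
\end{theorem}

\begin{theorem}\label{t3}
There is $W\subseteq K$ such that $\HC^*(W)$ and its complement are both non-meager in every nonempty open subset of $\ell^2$.
\end{theorem}

Theorem~\ref{t1} implies (I). Indeed, a non-self-dual $\Gamma$ omits some subset $A$ of some Polish space $X$, and if $A=\varphi^{-1}(\HC^*(W))$ then $\Gamma$ also omits $\HC^*(W)$. This uses neither the closed sets nor closure under unions and intersections. Theorem~\ref{t2} implies (II). Theorem~\ref{t3} implies (III) without Martin's Axiom, because a set with the Baire property is either meager or comeager in some nonempty open set.

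The main contribution is the simpler proof. All the shifts we use are similar to one fixed operator $T$, so we never estimate products of varying weights. Theorems~\ref{t1} and~\ref{t2} follow from two coordinatewise observations, Lemmas~\ref{swap} and~\ref{blocks}, with no category argument or Cantor scheme. Theorem~\ref{t3} follows from the same two lemmas and an ultrafilter. The only series estimate is Rolewicz's classical construction of one hypercyclic vector, which we include. No result of \cite{BL} is used.

\subsection*{Borrowed ideas}

Conjugating weighted shifts by diagonal operators is classical \cite{Sh}. From \cite{BL} we keep the following plan: assign to each vector a weight for which it is not hypercyclic (compare \cite[Example 7.1]{BM}), switch blocks of coordinates on and off, and in this way code inequality and well-foundedness. Lemma~\ref{ultra} adapts the standard even--odd proof that ultrafilters are non-meager (compare \cite{Ta}). Related arguments with filters produce non-meager free sets for meager relations in \cite{BZ,MRZ}.

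\section{Two lemmas}

Let $T=B_v$, where $v=(2,1,2,1,\dots)$. Write $|x|\le|y|$ if $|x(i)|\le|y(i)|$ for all $i$. The number $(T^kx)(i)$ is a fixed positive multiple of $x(i+k)$. In particular, $|x|\le|y|$ implies $|T^kx|\le|T^ky|$.

For $y\in\ell^2$ put
\[
E(y)=\{k\text{ odd}: 1<|(T^ky)(0)|<2\}.
\]
Whether a given $k$ lies in $E(y)$ depends only on $y(k)$, and $k\notin E(y)$ if $y(k)=0$. Define:
\begin{itemize}
\item $D_y$, the invertible diagonal operator that halves the coordinates in $E(y)$ and fixes the others;
\item $w_y\in K$, the sequence obtained from $v$ by swapping the entries at $k-1$ and $k$ for every $k\in E(y)$.
\end{itemize}

\begin{lemma}\label{swap}
Let $x,y\in\ell^2$.
\begin{itemize}
\item[(a)] $x\in\HC(w_y)$ if and only if $D_yx$ is hypercyclic for $T$.
\item[(b)] If $x(i)\in\{0,y(i)\}$ for all $i$, then $x\notin\HC(w_y)$. In particular, $y\notin\HC(w_y)$.
\end{itemize}
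\end{lemma}

\begin{proof}
(a) If $d(i)$ are the diagonal entries of $D_y$, then $D_y^{-1}TD_y$ is the shift with weights $v(i)d(i+1)/d(i)$. For each $k\in E(y)$, the weight $2$ at $k-1$ is halved and the weight $1$ at $k$ is doubled. No other weight changes. Thus $B_{w_y}=D_y^{-1}TD_y$.

(b) Halving a number in $(1,2)$ moves it out of $(1,2)$. Hence $E(D_yy)=\emptyset$, and so $E(D_yx)=\emptyset$. One of any two consecutive integers is odd, so the $T$-orbit of $D_yx$ misses the open set
\[
O=\{h\in\ell^2: 1<|h(0)|<2\ \text{ and }\ 1<|(Th)(0)|<2\}.
\]
This set contains $(\frac32,\frac34,0,0,\dots)$, so the orbit is not dense. Now apply (a).
\end{proof}

Fix a dense sequence $(q_j)_{j\in\omega}$ of finitely supported vectors. Fix also any hypercyclic vector $z$ for $T$. Since $\ell^2$ has no isolated points, every tail of a dense sequence is dense.

For completeness, here is Rolewicz's construction of such a $z$ \cite{Ro}. Let $Fx=\frac12(0,0,x(0),x(1),\dots)$, so that $T^2F$ is the identity and $\norm F=\frac12$. Choose integers $g_j\ge1$ so large that $\norm{F^{g_j}q_j}\le2^{-j}$ and $T^{2g_j}q_i=0$ for $i<j$. Put $m_j=g_0+\dots+g_j$ and $z=\sum_jF^{m_j}q_j$. Then
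\[
\norm{T^{2m_j}z-q_j}\le\sum_{i>j}\norm{F^{m_i-m_j}q_i}\le2^{-j},
\]
so the orbit of $z$ is dense.

\begin{lemma}\label{blocks}
There is a partition of $\omega$ into consecutive finite intervals $I_0,I_1,\dots$, each meeting $E(z)$, with the following property. If $|x|\le|z|$ and $x=z$ on $I_n$, then for each $j\le n$ there is $k\in I_n$ with $\norm{T^kx-q_j}<2^{-n}$.
\end{lemma}

\begin{proof}
The orbit of $z$ visits $O$ infinitely often, so $E(z)$ is infinite. Given $I_0,\dots,I_{n-1}$, let $m$ be the first integer they do not cover. For each $j\le n$ choose $k_j\ge m$ with $\norm{T^{k_j}z-q_j}<2^{-n}$. Let $I_n$ start at $m$ and be long enough to meet $E(z)$ and to contain $k_j$ and $k_j+\supp q_j$ for all $j\le n$. If $x$ is as in the statement, then
\[
|T^{k_j}x-q_j|\le|T^{k_j}z-q_j|.
\]
Indeed, the two sides are equal on $\supp q_j$, and elsewhere the inequality follows from $|x|\le|z|$. Now take norms.
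\end{proof}

For $a\in[0,1]^\omega$, let $z_a$ be the vector that equals $a(n)z$ on $I_n$ for every $n$. The map $a\mapsto z_a$ is continuous from the product topology to the norm topology, by dominated convergence.

\begin{corollary}\label{keep}
If there are infinitely many $n$ with $a(n)=1$ and $b(n)=0$, then $z_a\in\HC(w_{z_b})$.
\end{corollary}

\begin{proof}
Let $x=D_{z_b}z_a$, so that $|x|\le|z|$. For each such $n$ we have $E(z_b)\cap I_n=\emptyset$, and hence $x=z$ on $I_n$. By Lemma~\ref{blocks}, every $q_j$ lies in the closure of the $T$-orbit of $x$. Apply Lemma~\ref{swap}(a).
\end{proof}

\section{Arbitrary complexity}

\begin{proof}[Proof of Theorem~\ref{t1}]
Fix a countable base of $X$ that includes $\emptyset$. For each ordered pair of basic sets with disjoint closures, choose a continuous function $X\to[0,1]$ equal to $1$ on the first and to $0$ on the second. List these functions as $f_0,f_1,\dots$, repeating each infinitely often. If $s\ne t$, there are then infinitely many $n$ with $f_n(s)=1$ and $f_n(t)=0$.

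Put $\varphi(s)=z_{(f_0(s),f_1(s),\dots)}$. This map is continuous. By Corollary~\ref{keep} and Lemma~\ref{swap}(b),
\[
\varphi(s)\in\HC(w_{\varphi(t)})\iff s\ne t.
\]
Given $A\subseteq X$, let $W=\{w_{\varphi(t)}:t\in X\setminus A\}$. Then $\varphi(s)\in\HC^*(W)$ if and only if $s\in A$.
\end{proof}

\section{A $G_\delta$ family}

Identify the set $\omega^{<\omega}$ of finite sequences with $\omega$ by a bijection, and identify its subsets with points of $2^\omega$. A \emph{tree} is a subset closed under initial segments. The trees form a closed subset of $2^\omega$. A \emph{branch} is a tree with exactly one element of each length. The branches form a $G_\delta$ set, since for each length ``at most one'' is a closed condition and ``at least one'' is open. A tree is \emph{well-founded} if it contains no branch. As in \cite{BL}, we use the textbook fact that the set of well-founded trees is not analytic \cite[27.1 and 32.B]{Ke}.

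\begin{proof}[Proof of Theorem~\ref{t2}]
For $S\subseteq\omega$, let $\psi(S)=z_a$, where $a$ is the indicator function of $\omega\setminus S$. Thus $\psi(S)$ is $z$ with the blocks $I_n$, $n\in S$, replaced by zeros, and $\psi$ is continuous. Put
\[
W=\{w_{\psi(P)}:P\text{ is a branch}\}.
\]
We have $E(\psi(S))=E(z)\setminus\bigcup_{n\in S}I_n$, and each $I_n$ meets $E(z)$. So $S\mapsto w_{\psi(S)}$ is continuous and injective on the compact space $2^\omega$. It is therefore a homeomorphism onto a closed set, and $W$ is $G_\delta$.

Let $S$ be a tree and $P$ a branch. If $P\subseteq S$, then $\psi(S)\notin\HC(w_{\psi(P)})$ by Lemma~\ref{swap}(b). Otherwise $P\setminus S$ is infinite, because $S$ is closed under initial segments, and then $\psi(S)\in\HC(w_{\psi(P)})$ by Corollary~\ref{keep}. Hence
\[
\psi(S)\in\HC^*(W)\iff S\text{ is well-founded},
\]
so $\HC^*(W)$ is not analytic.

Finally, $(x,w)\mapsto B_w^kx$ is continuous on $\ell^2\times\{1,2\}^\omega$ for each $k$, by dominated convergence and the bound $\norm{B_w}\le2$. So the relation
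\[
x\in\HC(w)\iff\forall j\ \forall m\ \exists k\ \ \norm{B_w^kx-q_j}<2^{-m}
\]
is $G_\delta$. The complement of $\HC^*(W)$ is the projection of the Borel set $\{(x,w):w\in W,\ x\notin\HC(w)\}$, and is therefore analytic.
\end{proof}

\section{Failure of the Baire property in ZFC}

Fix a nonprincipal ultrafilter $\mathcal U$ on $\omega$. Put
\[
p_n(y)=\max_{k\in I_n}\norm{T^ky},
\qquad
L=\Bigl\{y\in\ell^2:\lim_{n\to\mathcal U}p_n(y)=0\Bigr\}.
\]
Thus $y\in L$ means that $\{n:p_n(y)<\varepsilon\}\in\mathcal U$ for every $\varepsilon>0$. Each $p_n$ is continuous. If $y$ is finitely supported, then $p_n(y)=0$ for all large $n$.

\begin{lemma}\label{ultra}
The set $L$ is non-meager in every nonempty open set $V\subseteq\ell^2$.
\end{lemma}

\begin{proof}
Let $G_0\supseteq G_1\supseteq\cdots$ be dense open sets. It suffices to find a point of $L$ in $V\cap\bigcap_jG_j$.

We choose open balls $V_j$ with finitely supported centers $c_j$, starting with any such $V_0=V_1\subseteq V$. Once $V_j$ is chosen, pick an integer $N_j$, larger than all earlier $N_i$, such that $p_n(c_j)=0$ for $n\ge N_j$. Given $V_j$, $N_j$ and $N_{j+1}$, choose $V_{j+2}$ of radius less than $2^{-j}$ with
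\[
\overline{V_{j+2}}\subseteq G_j\cap\{y\in V_j: p_n(y)<2^{-n}\text{ whenever }N_j\le n<N_{j+1}\}.
\]
This is possible because $G_j$ is dense and open, and the set in braces is an open neighborhood of $c_j$.

By completeness, for $e=0,1$ there is a point $y_e$ that lies in $\overline{V_{j+2}}$ for all $j\equiv e\pmod 2$. Both points lie in $V\cap\bigcap_jG_j$. Every $n\ge N_0$ lies in some interval $[N_j,N_{j+1})$, and so satisfies $p_n(y_0)<2^{-n}$ or $p_n(y_1)<2^{-n}$. One of these two alternatives holds on a set in $\mathcal U$. Hence $y_0\in L$ or $y_1\in L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Let $W=\{w_y:y\in L\}$. By Lemma~\ref{swap}(b), $L$ is disjoint from $\HC^*(W)$. By Lemma~\ref{ultra}, both $L$ and its translate $z+L$ are non-meager in every nonempty open set. So it suffices to prove that $z+L\subseteq\HC^*(W)$.

Let $x,y\in L$, $j\in\omega$ and $0<\varepsilon<1$. Any two members of $\mathcal U$ have infinite intersection, so there is $n\ge j$ such that $2^{-n}$, $p_n(x)$ and $p_n(y)$ are all less than $\varepsilon$. From $p_n(y)<1$ we get $E(y)\cap I_n=\emptyset$, so $D_yz=z$ on $I_n$. Lemma~\ref{blocks} then gives $k\in I_n$ with $\norm{T^kD_yz-q_j}<\varepsilon$. Also $\norm{T^kD_yx}\le\norm{T^kx}\le p_n(x)<\varepsilon$. Therefore
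\[
\norm{T^kD_y(z+x)-q_j}<2\varepsilon.
\]
As $j$ and $\varepsilon$ were arbitrary, $D_y(z+x)$ is hypercyclic for $T$. By Lemma~\ref{swap}(a), $z+x\in\HC(w_y)$, as required.
\end{proof}

\end{document}
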